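\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\tc}{\mathcal{L}_1}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\ugroup}{\mathcal{U}}
\newcommand{\ocnr}[1][C]{W_{\orbit(#1)}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Majorization and the orbit-closed $C$-numerical range]{Majorization and the orbit-closed $C$-numerical range via the Toeplitz--Hausdorff Theorem}
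\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{numerical range, $C$-numerical range, majorization, convex, trace-class, Toeplitz--Hausdorff Theorem}
\subjclass[2020]{Primary 47A12; Secondary 47B10, 47B15, 52A10}

\begin{document}

\begin{abstract}
  Loreaux and Patnaik proved that, for a selfadjoint trace-class operator $C$, the orbit-closed $C$-numerical range of a bounded operator $A$ consists of the numbers $\Tr(XA)$ with $X$ majorized by $C$, and hence is convex.
  Their proof finds an extreme point by means of the Radon--Nikodym Property of the trace class, and identifies it by a perturbation argument.

  We give a short, elementary proof of the full theorem.
  The required member of the orbit is built one eigenvector at a time, each eigenvector coming from one application of the Toeplitz--Hausdorff Theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Hil$ is a separable complex Hilbert space, of finite or infinite dimension, and $A$ is an arbitrary member of the algebra $B(\Hil)$ of bounded operators.
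The Toeplitz--Hausdorff Theorem \cite{Toe,Hau} says that the \emph{numerical range} $W(A) := \{ \ip{Au,u} \mid \norm{u} = 1 \}$ is convex.
For a trace-class operator $C$ with unitary orbit $\ugroup(C)$, the \emph{$C$-numerical range} is
\begin{equation*}
  W_C(A) := \{ \Tr(YA) \mid Y \in \ugroup(C) \},
\end{equation*}
which reduces to $W(A)$ when $C$ is a rank-one projection.

Westwick \cite{Wes} used Morse theory to show that $W_C(A)$ is convex for selfadjoint $C$ of finite rank.
For matrices, Poon \cite{Poo} deduced this from the majorization inclusions of Goldberg and Straus \cite{GS}.
Dirr and vom Ende \cite{DvE} proved that the closure of $W_C(A)$ is convex for every selfadjoint trace-class $C$.
Loreaux and Patnaik \cite{LP} then replaced $\ugroup(C)$ with its trace-norm closure $\orbit(C)$, obtaining the \emph{orbit-closed $C$-numerical range} $\ocnr(A)$.
Their main theorem \cite[Theorem~4.5]{LP} states that, for selfadjoint trace-class $C$,
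\begin{equation}
  \label{eq:main}
  \ocnr(A) = \{ \Tr(XA) \mid X \in \tc^{sa},\ \lambda(X) \prec \lambda(C) \},
\end{equation}
where $\prec$ is majorization of eigenvalue sequences (Definition~\ref{def:majorization}).
In particular, $\ocnr(A)$ is convex.\footnote{A recent preprint of Zhao \cite{Zha} states that $W_C(A)$ itself is convex for such $C$, answering a question from \cite{DvE}. That is a different assertion, since \eqref{eq:main} can fail with $W_C(A)$ on the left \cite[Example~3.3]{LP}. We do not use it and have not examined its proof.}

The proof in \cite{LP}, which is the only proof of \eqref{eq:main} known to us, adapts an argument of Dykema and Skoufranis \cite{DS} for II$_1$ factors.
The operators majorized by $C$ which give a prescribed value of $\Tr(XA)$ form a closed bounded convex set, by a theorem of Hiai and Nakamura \cite{HN}.
This set has an extreme point, because the trace class has the Radon--Nikodym Property \cite{Chu} and therefore, by a theorem of Lindenstrauss (see \cite{Phe}), the Krein--Milman Property.
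A perturbation lemma with three cases \cite[Lemma~4.4]{LP} then places the extreme point in $\orbit(C)$.

Our purpose is to prove \eqref{eq:main} without any of these ingredients.
We need only basic spectral theory of compact selfadjoint operators and the convexity of $W(A)$.
There are three steps, none of which changes the value of $\Tr(XA)$.
\begin{enumerate}
\item A positive operator can be replaced with a rank-one operator of the same trace (Lemma~\ref{lem:rank-one}). This is a known form of the Toeplitz--Hausdorff Theorem.
\item For positive $C$, applying (i) to the part of $X$ above a suitable level produces the largest eigenvalue of $C$ exactly, and what remains of $X$ is majorized by what remains of $C$ (Lemma~\ref{lem:split}). Repeating this proves the positive case (Proposition~\ref{prop:positive}).
\item For selfadjoint $C$, one modification of $X$, again based on (i), allows the positive and negative parts to be treated separately (Lemma~\ref{lem:balance}).
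\end{enumerate}
Steps (ii) and (iii) are the contribution of this paper.
Removing one entry at a time from a majorization relation is familiar from inductive proofs of Horn's theorem \cite{Hor}, and cutting a sequence at a level is the familiar device of ``water-filling.''
What matters here is that each step fixes an eigenvector permanently and leaves a remainder whose trace norm is a tail of the series for $\Tr C$.
Thus no compactness, and no substitute for it, is required.

Section~\ref{sec:notation} fixes notation.
Section~\ref{sec:orbit} describes $\orbit(C)$ and proves (i).
Section~\ref{sec:majorization} contains (ii) and (iii), followed by the theorem (Theorem~\ref{thm:main}) and its corollaries.

\section{Notation}
\label{sec:notation}

We write $\tc$ for the trace class, $\norm{\cdot}_1$ for its norm, and $\tc^{sa}$, $\tc^+$ for its selfadjoint and positive members.
The projection onto the span of a unit vector $u$ is $P_u$.

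Let $X \in \tc^{sa}$.
Its positive and negative parts are $X_\pm$, and its \emph{support} is the subspace $\supp X := (\ker X)^\perp$.
The nonincreasing sequence $\lambda^+(X)$ lists the positive eigenvalues of $X$ with multiplicity, followed by zeros if there are finitely many.
We put $\lambda^-(X) := \lambda^+(-X)$ and $s(X) := \lambda^+(\abs{X})$, so that $\lambda^\pm_n(X) \le s_n(X)$.
The full eigenvalue sequence $\lambda(X)$ enters only through $\lambda^\pm(X)$.

For $t \ge 0$ we set
\begin{equation}
  \label{eq:f}
  f_X(t) := \Tr (X - tI)_+ = \sum_{n=1}^\infty \big( \lambda^+_n(X) - t \big)_+ = \Tr X_+ - \sum_{n=1}^\infty \min \{ \lambda^+_n(X), t \}.
\end{equation}
Both series converge uniformly, so they are continuous in $t$.
Note that $f_{\pm X} = f_{X_\pm}$.

\section{The orbit-closed $C$-numerical range}
\label{sec:orbit}

The facts in this section are known.
We prove them in order to keep the argument self-contained.

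\begin{definition}[\cite{LP}]
  For $C \in \tc$, let $\orbit(C)$ be the trace-norm closure of $\ugroup(C) = \{ UCU^* \mid U \text{ unitary} \}$, and let
  \begin{equation*}
    \ocnr(A) := \{ \Tr(YA) \mid Y \in \orbit(C) \}.
  \end{equation*}
\end{definition}

Membership in the orbit is decided by the nonzero eigenvalues (see \cite[Proposition~3.1]{AK} and \cite[Proposition~3.1]{LP}).

\begin{proposition}
  \label{prop:orbit}
  If $C \in \tc^{sa}$, then $\orbit(C) = \{ Y \in \tc^{sa} \mid \lambda^\pm(Y) = \lambda^\pm(C) \}$.
\end{proposition}

\begin{proof}
  Each $\lambda^\pm_n$ is unitarily invariant and, by the min-max principle, norm continuous, so it is constant on $\orbit(C)$.
  Conversely, suppose $C = \sum c_n P_{e_n}$ and $Y = \sum c_n P_{u_n}$ for orthonormal families $(e_n)$ and $(u_n)$.
  A unitary $U$ with $Ue_n = u_n$ for $n \le N$ satisfies $\norm{UCU^* - Y}_1 \le 2 \sum_{n > N} \abs{c_n}$, which is arbitrarily small.
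\end{proof}

The next lemma holds all the information about $A$ that we will use.
It combines the Toeplitz--Hausdorff Theorem\footnote{We recall the standard proof. Given two distinct points of $W(A)$, an affine change of $A$ makes them $\ip{Ax,x} = 0$ and $\ip{Ay,y} = 1$, where $x,y$ are linearly independent unit vectors. Multiply $x$ by a phase so that $\Re \ip{(\Im A)x,y} = 0$. Then, as $w$ runs along the segment from $x$ to $y$, the quotient $\ip{Aw,w}/\norm{w}^2$ is real and moves continuously from $0$ to $1$.}
with the fact that a planar convex set contains its countable convex combinations.
For the latter fact in connection with numerical ranges, see Pollack \cite{Pol} and Takemoto and Uchiyama \cite{TU}.

\begin{lemma}
  \label{lem:rank-one}
  Let $M \subseteq \Hil$ be a nonzero closed subspace and let $B \in \tc^+$ with $\supp B \subseteq M$.
  Then there is a unit vector $u \in M$ such that
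  \begin{equation*}
    \Tr(BA) = (\Tr B) \ip{Au,u}.
  \end{equation*}
\end{lemma}

\begin{proof}
  The case $B = 0$ is trivial, so we may assume $\Tr B = 1$.
  The set $W := \{ \ip{Au,u} \mid u \in M, \norm{u} = 1 \}$ is the numerical range of a compression of $A$, and so is convex.
  Diagonalizing $B$ gives $z := \Tr(BA) = \sum p_n a_n$ with $a_n \in W$, $p_n > 0$ and $\sum p_n = 1$.

  Suppose $z \notin W$.
  After translating and rotating the plane, we may assume that $z = 0$ and that $W$ lies in the closed right half-plane.
  Then $\sum p_n \Re a_n = 0$ forces every $a_n$ into the convex set $W \cap i\mathbb{R}$, which omits $0$.
  So the numbers $\Im a_n$ are all positive or all negative, contradicting $\sum p_n \Im a_n = 0$.
\end{proof}

\section{Majorization and convexity}
\label{sec:majorization}

We use the same notion of majorization as \cite[Definition~4.1]{LP}.

\begin{definition}
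  \label{def:majorization}
  For $X,C \in \tc^{sa}$ we write $\lambda(X) \prec \lambda(C)$, or briefly $X \prec C$, if $\Tr X = \Tr C$ and, for both signs and every $n$,
  \begin{equation*}
    \sum_{k=1}^n \lambda^\pm_k(X) \le \sum_{k=1}^n \lambda^\pm_k(C).
  \end{equation*}
\end{definition}

To avoid reordering eigenvalues, we work with the classical reformulation of Hardy, Littlewood and P\'olya (see \cite[Chapter~4]{MOA}):
\begin{equation}
  \label{eq:criterion}
  X \prec C \quad\Longleftrightarrow\quad \Tr X = \Tr C, \quad f_X \le f_C \quad\text{and}\quad f_{-X} \le f_{-C}.
\end{equation}
It follows at once from the identities
\begin{equation*}
  f_X(t) = \sup_{n \ge 0} \bigg( \sum_{k=1}^n \lambda^+_k(X) - nt \bigg)
  \qquad\text{and}\qquad
  \sum_{k=1}^n \lambda^+_k(X) = \min_{t \ge 0} \big( f_X(t) + nt \big),
\end{equation*}
where the minimum is attained at $t = \lambda^+_n(X)$.
For positive $X$, the last condition in \eqref{eq:criterion} is automatic.

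\subsection{Positive operators}

The following lemma is the heart of the proof.
It splits off the largest eigenvalue of $C$ in a single step.

\begin{lemma}
  \label{lem:split}
  Let $X,C \in \tc^+$ with $X \prec C$ and $c := \norm{C} > 0$.
  Let $C' := C - cP_e$, where $e$ is a unit vector with $Ce = ce$.
  Then there are a unit vector $u \in \supp X$ and an operator $X' \in \tc^+$ such that $\supp X' \subseteq \supp X \cap \{u\}^\perp$, $X' \prec C'$, and
  \begin{equation*}
    \Tr(XA) = c \ip{Au,u} + \Tr(X'A).
  \end{equation*}
\end{lemma}

\begin{proof}
  The continuous function $t + f_X(t)$ equals $\Tr X = \Tr C \ge c$ at $t = 0$, and equals $\norm{X} \le c$ at $t = \norm{X}$.
  So we may fix $t \in [0,\norm{X}]$ with
  \begin{equation*}
    t + f_X(t) = c.
  \end{equation*}
  Let $M \subseteq \supp X$ be the closed span of the eigenvectors of $X$ whose eigenvalues are nonzero and at least $t$.
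  Since $\norm{X}$ is such an eigenvalue, $M \ne \{0\}$.
  The operator $B := (X - tI)_+$ is supported in $M$ and has trace $c - t$.
  Take $u \in M$ from Lemma~\ref{lem:rank-one} and set
  \begin{equation*}
    X' := X - B - tP_u.
  \end{equation*}
  Then $\Tr(XA) - \Tr(X'A) = (c-t)\ip{Au,u} + t\ip{Au,u} = c\ip{Au,u}$, and $\Tr X' = \Tr X - c = \Tr C'$.

  The operator $X'$ acts as $t(I - P_u)$ on $M$ and as $X$ on $M^\perp$.
  Hence $0 \le X' \le tI$, and $X'$ annihilates both $u$ and $\ker X$, which gives the claim about its support.

  It remains to check that $f_{X'} \le f_{C'}$.
  For $r \ge t$ we have $f_{X'}(r) = 0$.
  Suppose $0 \le r < t$.
  The eigenvalues of $X'$ come from those of $X$ by replacing each $x$ with $\min\{x,t\}$ and then changing one $t$ to $0$.
  Since $(\min\{x,t\} - r)_+ = (x-r)_+ - (x-t)_+$ and $r < c$,
  \begin{align*}
    f_{X'}(r) &= f_X(r) - f_X(t) - (t - r) \\
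              &= f_X(r) - (c - r) \le f_C(r) - (c - r) = f_{C'}(r). \qedhere
  \end{align*}
\end{proof}

Iteration now settles the positive case, with control of the support.\footnote{This refinement also appears in \cite[Lemma~2.3]{LP2}, where it is deduced from \eqref{eq:main}.}

\begin{proposition}
  \label{prop:positive}
  If $X,C \in \tc^+$ and $X \prec C$, then there is $Y \in \orbit(C)$ with $\supp Y \subseteq \supp X$ and $\Tr(YA) = \Tr(XA)$.
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:split} to $(X,C)$, then to $(X',C')$, and so on, stopping if the nonzero eigenvalues of $C$ run out.
  After $n$ steps we have vectors $u_1,\ldots,u_n \in \supp X$, orthonormal by the support condition, and an operator $X_n \in \tc^+$ with
  \begin{equation*}
    \Tr(XA) = \sum_{k=1}^n s_k(C) \ip{Au_k,u_k} + \Tr(X_n A),
    \qquad
    \norm{X_n}_1 = \Tr X_n = \sum_{k > n} s_k(C).
  \end{equation*}
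  Thus $\Tr(X_n A)$ is zero if the process stops at step $n$, and tends to zero if it never stops.
  So $Y := \sum_k s_k(C) P_{u_k}$ satisfies $\Tr(YA) = \Tr(XA)$, and $Y \in \orbit(C)$ by Proposition~\ref{prop:orbit}.
\end{proof}

\subsection{Selfadjoint operators}

We would like to apply Proposition~\ref{prop:positive} to $X_+$ and $X_-$ separately, but their traces may be too small.
For instance, $X = 0$ is majorized by $C = \diag(1,-\frac12,-\frac14,\ldots)$.
The next lemma supplies the missing trace through pairs of small eigenvalues $\pm\varepsilon_n$ which contribute nothing to $\Tr(XA)$.

\begin{lemma}
  \label{lem:balance}
  Suppose $\dim \Hil = \infty$ and $X,C \in \tc^{sa}$ with $X \prec C$.
  Then there is $Z \in \tc^{sa}$ with $Z_+ \prec C_+$, $Z_- \prec C_-$ and $\Tr(ZA) = \Tr(XA)$.
\end{lemma}

\begin{proof}
  Let $\delta := \Tr C_+ - \Tr X_+ = \Tr C_- - \Tr X_-$, so that $0 \le \delta \le \norm{C}_1$.
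  If $\delta = 0$, take $Z := X$.
  Otherwise, the intermediate value theorem provides $\tau > 0$ for which the numbers
  \begin{equation*}
    \varepsilon_n := \min \{ s_n(C), \tau \}
  \end{equation*}
  have sum $\delta$.

  From an orthonormal eigenbasis of $X$, select infinitely many vectors whose eigenvalues are all nonnegative or all nonpositive.
  After discarding finitely many, the moduli of these eigenvalues sum to at most $\tau$.
  Let $M$ be the closed span of the remaining vectors, and let $B$ equal $X$ on $M$ and $0$ on $M^\perp$.
  Lemma~\ref{lem:rank-one}, applied to $B$ or $-B$, gives a unit vector $u \in M$ with $\Tr(BA) = (\Tr B)\ip{Au,u}$.

  Choose mutually orthogonal rank-two projections $Q_1,Q_2,\ldots$ with ranges in $M \cap \{u\}^\perp$.
  Lemma~\ref{lem:rank-one} gives unit vectors $v_n \in Q_n\Hil$ with $\Tr(Q_n A) = 2\ip{Av_n,v_n}$.
  So $S_n := 2P_{v_n} - Q_n$ has eigenvalues $1$ and $-1$ on $Q_n\Hil$, and $\Tr(S_n A) = 0$.
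  Define
  \begin{equation*}
    Z := (X - B) + (\Tr B) P_u + \sum_{n=1}^\infty \varepsilon_n S_n.
  \end{equation*}
  The series converges in trace norm, so $\Tr(ZA) = \Tr(XA)$.
  The summands have mutually orthogonal supports and $B$ is semidefinite, so $\Tr Z_\pm = \Tr X_\pm + \delta = \Tr C_\pm$.

  By \eqref{eq:criterion}, it remains to check that $f_{\pm Z}(t) \le f_{\pm C}(t)$ for $t \ge 0$.
  The subspace $M$ reduces $X$ and $Z$, which agree on $M^\perp$ and have norm at most $\tau$ on $M$.
  Hence $f_{\pm Z}(t) = f_{\pm X}(t) \le f_{\pm C}(t)$ when $t \ge \tau$.
  When $t < \tau$, we use $\lambda^\pm_n(Z) \ge \varepsilon_n$, which holds because $(\varepsilon_n)$ is nonincreasing, to obtain
  \begin{equation*}
    \min \{ \lambda^\pm_n(Z), t \} \ge \min \{ \varepsilon_n, t \} = \min \{ s_n(C), t \} \ge \min \{ \lambda^\pm_n(C), t \}.
  \end{equation*}
  Since $\Tr Z_\pm = \Tr C_\pm$, the last expression in \eqref{eq:f} now gives $f_{\pm Z}(t) \le f_{\pm C}(t)$.
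\end{proof}

We can now prove the theorem of Loreaux and Patnaik.

\begin{theorem}[{\cite[Theorem~4.5]{LP}}]
  \label{thm:main}
  If $C \in \tc^{sa}$ and $A \in B(\Hil)$, then
  \begin{equation*}
    \ocnr(A) = \{ \Tr(XA) \mid X \in \tc^{sa},\ \lambda(X) \prec \lambda(C) \}.
  \end{equation*}
\end{theorem}

\begin{proof}
  Every member of $\orbit(C)$ is majorized by $C$, by Proposition~\ref{prop:orbit}.
  For the reverse inclusion, let $X \prec C$.

  If $\dim \Hil = \infty$, take $Z$ from Lemma~\ref{lem:balance}.
  Proposition~\ref{prop:positive} gives $Y_\pm \in \orbit(C_\pm)$ with $\supp Y_\pm \subseteq \supp Z_\pm$ and $\Tr(Y_\pm A) = \Tr(Z_\pm A)$.
  The two supports are orthogonal, so $Y := Y_+ - Y_-$ lies in $\orbit(C)$ by Proposition~\ref{prop:orbit}, and $\Tr(YA) = \Tr(ZA) = \Tr(XA)$.

  If $\dim \Hil < \infty$, a translation suffices.
  The inequality $\Tr(X - tI)_+ \le \Tr(C - tI)_+$ holds for all real $t$, by \eqref{eq:criterion} and the identity $\Tr(X - tI)_+ = \Tr(X - tI) + f_{-X}(-t)$ for $t < 0$.
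  So $X + rI \prec C + rI$ for any $r$ which makes both operators positive.
  Proposition~\ref{prop:positive} gives $Y \in \orbit(C + rI)$ with $\Tr(YA) = \Tr((X + rI)A)$, and $Y - rI \in \orbit(C)$ is the required operator.
\end{proof}

The two corollaries drawn in \cite[Corollaries~4.6 and~4.7]{LP} follow without further machinery.

\begin{corollary}
  \label{cor:convex}
  For every $C \in \tc^{sa}$ and $A \in B(\Hil)$, the set $\ocnr(A)$ is convex.
  Moreover, it contains $\ocnr[D](A)$ whenever $D \in \tc^{sa}$ and $D \prec C$.
\end{corollary}

\begin{proof}
  By Ky Fan's maximum principle, $\sum_{k=1}^n \lambda^\pm_k(X)$ is the maximum of $\pm\Tr(PX)$ over the projections $P$ of rank at most $n$, and so is a convex function of $X$.
  Thus $\{ X \in \tc^{sa} \mid X \prec C \}$ is convex, and by Theorem~\ref{thm:main} its image under the linear map $X \mapsto \Tr(XA)$ is $\ocnr(A)$.
  The inclusion holds because $\prec$ is transitive.
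\end{proof}

When $C$ has finite rank, the proof of Proposition~\ref{prop:orbit} shows that $\orbit(C) = \ugroup(C)$.
Corollary~\ref{cor:convex} therefore includes Westwick's theorem, in finite and infinite dimensions alike.

\end{document}
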